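\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\F}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\ii}{\mathrm i}
\newcommand{\sG}{\mathsf G}
\newcommand{\Om}{\Omega_\psi}
\newcommand{\tOm}{\tilde\Omega_\psi}
\newcommand{\ba}{\backslash}

\title[Finiteness, mixing and maximal entropy]{Relatively Anosov groups: a short proof of finiteness, mixing, and uniqueness of the measure of maximal entropy}
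\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Oh showed that the Bowen-Margulis-Sullivan measure on each flow space of a relatively Anosov group is finite, is strongly mixing, and is the only measure of maximal entropy. We give a short proof of this theorem using the action on the limit set. It needs no cusp space, no reparameterization, and no partition subordinate to the unstable foliation. Finiteness comes from a finite open cover, mixing from an elementary lemma on linear recurrence sequences, and the entropy statement from a single count of returns to a compact set. The last two arguments apply to every transverse group with finite Bowen-Margulis-Sullivan measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Three classical theorems describe the geodesic flow of a geometrically finite Kleinian group. Its Bowen-Margulis-Sullivan (BMS) measure is finite by Sullivan \cite{Su84}, it is strongly mixing by Babillot \cite{Bab}, and no other invariant probability measure has maximal entropy by Otal-Peign\'e \cite{OP}. Kim and Oh \cite{KO} extended all three to relatively Anosov groups in higher rank. The purpose of this paper is to give a simpler proof of their theorem, in its full generality.

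Let $G$ be a connected semisimple real algebraic group, with Cartan decomposition $G=K(\exp\fa^+)K$ and Cartan projection $\mu:G\to\fa^+$. Write $\Pi$ for the set of simple roots and $\ii$ for the opposition involution. A non-empty subset $\theta\subset\Pi$ determines a flag variety $\F_\theta=G/P_\theta$ and a subspace $\fa_\theta=\bigcap_{\alpha\in\Pi-\theta}\ker\alpha$. As usual, we regard $\fa_\theta^*$ as the span in $\fa^*$ of the fundamental weights of the roots in $\theta$. A discrete subgroup $\Ga<G$ has a limit set $\La_\theta\subset\F_\theta$. It is \emph{$\theta$-transverse} if it has the following two properties:
\begin{itemize}
\item \emph{regularity}: for each $\alpha\in\theta$, $\alpha(\mu(\ga))\to\infty$ as $\ga\to\infty$ in $\Ga$;
\item \emph{antipodality}: distinct points of $\La_{\theta\cup\ii(\theta)}$ are in general position.
\end{itemize}
We always assume that $\Ga$ is non-elementary, meaning $\#\La_\theta\ge3$. It need not be Zariski dense or torsion-free.

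\subsection*{Flow spaces}
Let $\Ga$ be $\theta$-transverse. A form $\psi\in\fa_\theta^*$ is \emph{$(\Ga,\theta)$-proper} if $\psi(\mu(\ga))\to+\infty$ as $\ga\to\infty$ in $\Ga$. To such a form, Kim-Oh-Wang \cite{KOW} attach a locally compact space
$$\Om=\Ga\ba(\La_\theta^{(2)}\times\R),$$
where $\La_\theta^{(2)}\subset\La_\theta\times\La_{\ii(\theta)}$ consists of the pairs in general position. Translation in $\R$ defines a flow $\{\phi_t\}$ on $\Om$. Patterson-Sullivan measures for $\psi$ and $\psi\circ\ii$ give a flow-invariant BMS measure $m_\psi$, whose total mass is denoted by $|m_\psi|$. The definitions are recalled in section \ref{sec.prelim}.

\subsection*{Relatively Anosov groups}
A $\theta$-transverse group is \emph{relatively $\theta$-Anosov} if it is relatively hyperbolic and $\La_\theta$ is equivariantly homeomorphic to its Bowditch boundary. For such a group, a $(\Ga,\theta)$-proper form $\psi$ is tangent to the growth indicator exactly when the critical exponent $\delta_\psi$ of the series $\sum_{\ga\in\Ga}e^{-s\psi(\mu(\ga))}$ equals $1$ (\cite[Theorem 4.5]{KOW}, \cite[Theorem 10.1]{CZZ}). In that case the Patterson-Sullivan measures exist and are unique \cite{CZZ}, so $m_\psi$ is determined by $\psi$. The following two statements are \cite[Theorems 1.1 and 1.2]{KO}.

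\begin{theorem}[Finiteness and mixing]\label{thm.A}
Suppose that $\Ga<G$ is relatively $\theta$-Anosov, and that $\psi\in\fa_\theta^*$ is $(\Ga,\theta)$-proper and tangent to the growth indicator. Then $|m_\psi|<\infty$, and $\{\phi_t\}$ is strongly mixing with respect to $m_\psi$.
\end{theorem}

\begin{theorem}[Unique measure of maximal entropy]\label{thm.B}
Under the same hypotheses, every $\{\phi_t\}$-invariant probability measure $m$ on $\Om$ satisfies
$$h_m(\{\phi_t\})\le\delta_\psi=1,$$
with equality if and only if $m=m_\psi/|m_\psi|$.
\end{theorem}

The relatively Anosov hypothesis enters only in the proof of finiteness. Mixing and the characterization by entropy hold for all transverse groups with $|m_\psi|<\infty$ (Theorems \ref{thm.mixing} and \ref{thm.mme}). For mixing, this generality is already in \cite[Theorem 4.1]{KO}.

\subsection*{On the proofs}
The proof in \cite{KO} reparameterizes $\{\phi_t\}$ by the geodesic flow of the Groves-Manning space. This provides a thick-thin decomposition, which leads to finiteness. It also provides exponential expansion on unstable leaves, which is used to construct the measurable partitions required by the method of \cite{OP}. Mixing is deduced there from Benoist's density theorem \cite{Ben}. We use none of these tools, and we do not reprove the reparameterization theorem \cite[Theorem 1.4]{KO}. They are replaced by the following three arguments.

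For \emph{finiteness}, we choose a compact set of pairs which meets every $\Ga$-orbit. A finite open cover shows that the flow returns to this set through group elements lying in a finite union of points and peripheral cosets. Hence $|m_\psi|$ is bounded by finitely many peripheral Poincar\'e series.

For \emph{mixing}, the issue is to show that cross-ratios do not lie in a discrete subgroup of $\R$. If they did, a combination of logarithms of matrix coefficients of $g^n$, for a loxodromic $g$, would be affine in $n$ for large $n$. An algebraic lemma then forces it to have the same slope at $-\infty$ as at $+\infty$, which contradicts the properness of $\psi$.

For \emph{entropy}, we induce $\phi_\tau$ on the image of a compact set $Q$ and label each return by an element of $\Ga$. The number of labels of returns of duration $t$ is at most a constant times $e^t$. It is $o(e^t)$ if the forward endpoints of $Q$ form a Patterson-Sullivan null set. Every ergodic measure other than the BMS measure charges such a $Q$, and so has entropy less than $1$.

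Apart from basic facts on semisimple groups, convergence groups and entropy, we use the construction of $\Om$ in \cite{KOW} and the results of Canary-Zhang-Zimmer stated in Theorem \ref{thm.CZZ}. Both are also inputs of \cite{KO}.

\subsection*{Related work}
For Anosov groups the theorems are due to Sambarino; see \cite{Sam}. Blayac-Canary-Zhu-Zimmer \cite{BCZZ2} obtained Theorem \ref{thm.A} independently of \cite{KO}, by constructing Dirichlet domains and horoballs in the flow space. Wen \cite{Wen} derived finiteness from strong positive recurrence, following Pit-Schapira \cite{PiS}. Our description of the flow by two cocycles and a Gromov product is that of \cite{BCZZ1}. The bound by peripheral series goes back to Dal'bo-Otal-Peign\'e \cite{DOP}, and our open cover is in the spirit of the codings by expansion in \cite{Su85,Wei}.

The passage from cross-ratios to mixing is due to Babillot \cite{Bab}, and we use weak limits as Coud\`ene does \cite{Cou}. Testing discreteness along the powers of a loxodromic element is familiar in rank one \cite{Dal,Kim}. In higher rank, other criteria for non-arithmeticity are given in \cite[Section 5]{BCZZ2}, and another proof of Benoist's theorem in \cite{OS}.

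Proving uniqueness by counting orbit segments near a null set is the method of Bowen \cite{Bow} and Knieper \cite{Kni}. Climenhaga-Thompson-Wang \cite{CTW} carry it out for non-compact flows, assuming expansivity, specification and strong positive recurrence. The argument closest to ours is that of Liu-Liu \cite{LL} for manifolds of nonpositive curvature. They induce a large time map on a compact set and count return labels, with the same weights as in Lemma \ref{lem.upper}, to exclude measures carried by the singular set. For regular measures they use unstable partitions as in \cite{OP}. The point added here is that, once $Q$ is chosen to have a null set of endpoints, such a count excludes every competing measure.

\section{Preliminaries}\label{sec.prelim}

Throughout the paper, $\Ga<G$ is a non-elementary $\theta$-transverse subgroup and $\psi\in\fa_\theta^*$ is $(\Ga,\theta)$-proper. By antipodality, the projections of $\La_{\theta\cup\ii(\theta)}$ onto $\La_\theta$ and $\La_{\ii(\theta)}$ are equivariant homeomorphisms. We denote all three spaces by $\La$ and fix a metric $d$ on it. Then $\La_\theta^{(2)}$ becomes the space $\La^{(2)}$ of pairs of distinct points.

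\subsection*{Cocycles and Gromov product}
We recall the linear description of the basic objects; see \cite[Chapter 6]{BQ} and \cite[Section 6]{Qui}. For each $\alpha\in\theta$ there is an irreducible representation $(\rho_\alpha,V_\alpha)$ of $G$ whose highest restricted weight $\chi_\alpha$ is a positive multiple of the fundamental weight of $\alpha$, and whose highest weight space is a line. Give $V_\alpha$ a $K$-invariant Euclidean norm for which the weight spaces are orthogonal. There are equivariant continuous maps sending $\xi\in\F_\theta$ to a line in $V_\alpha$ and $\eta\in\F_{\ii(\theta)}$ to a line in $V_\alpha^*$. Let $v_\alpha(\xi)$ and $v_\alpha^*(\eta)$ be unit vectors in these lines. The lines $\R v_\alpha(\xi)$, $\alpha\in\theta$, determine $\xi$. The flags $\xi,\eta$ are in general position if and only if $v_\alpha^*(\eta)(v_\alpha(\xi))\ne0$ for all $\alpha\in\theta$.

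Write $\psi=\sum_{\alpha\in\theta}c_\alpha\chi_\alpha$, where the real numbers $c_\alpha$ may have either sign. Evaluating $\psi$ on the Cartan projection, on the two Busemann cocycles and on the Gromov product of \cite[Section 2]{KO} gives
\begin{equation}\label{eq.linear}
\begin{aligned}
|\ga|&:=\psi(\mu(\ga))&&=\textstyle\sum_\alpha c_\alpha\log\|\rho_\alpha(\ga)\|,\\
\sigma(\ga,\xi)&:=\psi(\beta^\theta_\xi(\ga^{-1},e))&&=\textstyle\sum_\alpha c_\alpha\log\|\rho_\alpha(\ga)v_\alpha(\xi)\|,\\
\sigma_\ii(\ga,\eta)&:=\psi(\ii\,\beta^{\ii(\theta)}_\eta(\ga^{-1},e))&&=\textstyle\sum_\alpha c_\alpha\log\|v^*_\alpha(\eta)\circ\rho_\alpha(\ga)^{-1}\|,\\
\sG(\xi,\eta)&:=\psi(\langle\xi,\eta\rangle)&&=-\textstyle\sum_\alpha c_\alpha\log|v^*_\alpha(\eta)(v_\alpha(\xi))|.
\end{aligned}
\end{equation}
The right-hand sides may be taken as definitions. They show that $\sigma$ and $\sigma_\ii$ are continuous cocycles on $\Ga\times\La$, that $\sG$ is continuous on $\La^{(2)}$, and that
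\begin{equation}\label{eq.GPS}
\sG(\ga\xi,\ga\eta)-\sG(\xi,\eta)=\sigma(\ga,\xi)+\sigma_\ii(\ga,\eta).
\end{equation}

\subsection*{The action on the limit set}
The next lemma is standard.

\begin{lemma}\label{lem.conv}
Every sequence of distinct elements of $\Ga$ has a subsequence $\ga_n$ for which there are $a,b\in\La$ with the following properties. Locally uniformly in $\zeta\in\La-\{b\}$,
$$\ga_n\zeta\to a,\qquad\sigma(\ga_n,\zeta)=|\ga_n|+O(1),\qquad\sigma_\ii(\ga_n,\zeta)=|\ga_n^{-1}|+O(1).$$
Locally uniformly in $\zeta\in\La-\{a\}$, we have $\ga_n^{-1}\zeta\to b$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which both $K$-components in a Cartan decomposition of $\ga_n$ converge. By regularity, $\ga_n$ and $\ga_n^{-1}$ converge to points $a$ and $b$ of $\La$, and
\begin{equation}\label{eq.rankone}
\frac{\rho_\alpha(\ga_n)}{\|\rho_\alpha(\ga_n)\|}\to\pm v_\alpha(a)\otimes v_\alpha^*(b),\qquad
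\frac{\rho_\alpha(\ga_n^{-1})}{\|\rho_\alpha(\ga_n^{-1})\|}\to\pm v_\alpha(b)\otimes v_\alpha^*(a).
\end{equation}
By antipodality, $v_\alpha^*(\eta)(v_\alpha(\xi))$ is bounded away from zero on compact subsets of $\La^{(2)}$. Now apply \eqref{eq.linear}.
\end{proof}

We call $a$ and $b$ the attracting and repelling points of $\ga_n$. The lemma says in particular that $\Ga$ acts on $\La$ as a non-elementary convergence group. Consequently $\La$ is perfect, the action is minimal, and $\Ga$ contains two loxodromic elements without a common fixed point \cite{Tu94}.

\subsection*{Bowen-Margulis-Sullivan measures}
The group $\Ga$ acts on $\tOm=\La^{(2)}\times\R$ by
$$\ga(\xi,\eta,s)=(\ga\xi,\ga\eta,s+\sigma(\ga,\xi)).$$
The action is properly discontinuous \cite[Theorem 9.2]{KOW} and commutes with the flow $\phi_t(\xi,\eta,s)=(\xi,\eta,s+t)$. Let $\pi:\tOm\to\Om=\Ga\ba\tOm$ be the quotient map, and write $\tilde f=f\circ\pi$ for a function $f$ on $\Om$. For $x=(\xi,\eta,s)$ we put $x^+=\xi$ and $x^-=\eta$.

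By \eqref{eq.GPS}, the map
\begin{equation}\label{eq.flip}
(\xi,\eta,s)\mapsto(\eta,\xi,\sG(\xi,\eta)-s)
\end{equation}
identifies $\tOm$ equivariantly with the corresponding space for $(\ii(\theta),\psi\circ\ii)$, and it reverses the flow. Thus each statement on positive times has a counterpart for negative times.

Radon measures $m$ on $\Om$ correspond to $\Ga$-invariant Radon measures $\tilde m$ on $\tOm$ through the formula $\int F\,d\tilde m=\int\sum_{\ga}F(\ga x)\,dm(\pi x)$. For a Borel set $A\subset\tOm$, we have $m(\pi A)\le\tilde m(A)$, and the two sides vanish together.

Patterson-Sullivan measures for $\psi$ and $\psi\circ\ii$ are probability measures $\nu$ and $\nu_\ii$ on $\La$ such that, for all $\ga\in\Ga$ and Borel $A\subset\La$,
\begin{equation}\label{eq.PS}
\nu(\ga A)=\int_Ae^{-\sigma(\ga,\zeta)}\,d\nu(\zeta),\qquad
\nu_\ii(\ga A)=\int_Ae^{-\sigma_\ii(\ga,\zeta)}\,d\nu_\ii(\zeta).
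\end{equation}
They have full support by minimality. The associated \emph{BMS measure} $m_\psi$ on $\Om$ is the one whose lift is
$$d\tilde m_\psi=e^{\sG(\xi,\eta)}\,d\nu(\xi)\,d\nu_\ii(\eta)\,ds.$$

\subsection*{Returns to a compact set}
All our estimates on the flow come from the following lemma. Statements of this kind also appear in \cite{KOW,BCZZ2,Wen}.

\begin{lemma}\label{lem.return}
Let $Q\subset\tOm$ be compact and let $\e>0$. There are a constant $C$ and a function $\omega(t)$, tending to $0$ as $t\to\infty$, with the following properties. Suppose that $\phi_tx=\ga y$, where $x,y\in Q$, $t\ge0$ and $\ga\in\Ga$. Then:
\begin{enumerate}
\item $\big||\ga|-t\big|\le C$;
\item if $d(\zeta,y^-)\ge\e$, then $d(\ga\zeta,x^+)\le\omega(t)$ and $|\sigma(\ga,\zeta)-t|\le C$;
\item if $d(\zeta,x^+)\ge\e$, then $d(\ga^{-1}\zeta,y^-)\le\omega(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For bounded $t$ only finitely many $\ga$ occur. So it suffices to verify the assertions along a subsequence of any sequence $\phi_{t_n}x_n=\ga_ny_n$ with $t_n\to\infty$. Comparing third coordinates and using \eqref{eq.GPS}, we get
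$$\sigma(\ga_n,y_n^+)=t_n+O(1),\qquad\sigma_\ii(\ga_n,y_n^-)=-t_n+O(1).$$
In particular $\ga_n\to\infty$. We may assume that $x_n\to x$, that $y_n\to y$, and that $\ga_n$ is as in Lemma \ref{lem.conv}. If $y^-\ne b$, then $\sigma_\ii(\ga_n,y_n^-)=|\ga_n^{-1}|+O(1)$ would tend to $+\infty$. Hence $b=y^-$. It follows that $y^+\ne b$, so $a=\lim\ga_ny_n^+=x^+$ and $|\ga_n|=t_n+O(1)$. The three assertions now follow from Lemma \ref{lem.conv}.
\end{proof}

\begin{corollary}\label{cor.stable}
Let $f\in C_c(\Om)$, and let $x=(\xi,\eta,s)$ and $x'=(\xi,\eta',s)$ be points of $\tOm$. Then $\tilde f(\phi_tx)-\tilde f(\phi_tx')\to0$ as $t\to+\infty$.
\end{corollary}

\begin{proof}
Choose a compact set $Q$ containing $x$ and $x'$ such that $\pi Q$ contains the support of $f$. If the difference is non-zero at time $t$, then by symmetry we may assume that $\phi_tx=\ga y$ with $y\in Q$. The points $y$ and $\ga^{-1}\phi_tx'$ differ only in their second coordinates, which are $y^-$ and $\ga^{-1}\eta'$. These are at distance at most $\omega(t)$, by Lemma \ref{lem.return}(3) with $\e=\min\{d(\xi,\eta),d(\xi,\eta')\}$. Since $\tilde f$ is $\Ga$-invariant and uniformly continuous near $Q$, the claim follows.
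\end{proof}

\section{Strong mixing for transverse groups}\label{sec.mixing}

Let $m_\psi$ be the BMS measure of a pair $(\nu,\nu_\ii)$ as in \eqref{eq.PS}. In this section we prove:

\begin{theorem}\label{thm.mixing}
If $m_\psi$ is finite, then $\{\phi_t\}$ is strongly mixing with respect to $m_\psi$. In particular, it is ergodic.
\end{theorem}

\subsection*{A lemma on exponential polynomials}
An \emph{exponential polynomial} is a function on $\Z$ of the form $u(n)=\sum_\la p_\la(n)\la^n$. Here $\la$ runs over a finite subset of $\mathbb C^\times$, the set of \emph{roots} of $u$, and the $p_\la$ are non-zero polynomials. The poles of the rational function $\sum_{n\ge0}u(n)z^n$ are exactly the numbers $1/\la$. Hence the expression is unique, and
\begin{equation}\label{eq.roots}
u(n)=O(\varrho^n)\text{ as }n\to+\infty\quad\Longrightarrow\quad|\la|\le\varrho\text{ for every root }\la.
\end{equation}
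We say that $u$ is \emph{dominated} if it is real and nowhere zero, it has a single root $\la^+$ of largest modulus and a single root $\la^-$ of smallest modulus, and $p_{\la^+}$ and $p_{\la^-}$ are constants. In that case $\frac1n\log|u(n)|\to\log|\la^\pm|$ as $n\to\pm\infty$.

\begin{lemma}\label{lem.exppoly}
Let $u_1,\dots,u_k$ be dominated and let $c_1,\dots,c_k\in\R$. If the function $w(n)=\sum_jc_j\log|u_j(n)|$ is affine for all large positive $n$, then
$$\lim_{n\to+\infty}\frac{w(n)}n=\lim_{n\to-\infty}\frac{w(n)}n.$$
\end{lemma}

\begin{proof}
Since $\log|\cdot|$ is a homomorphism on $\mathbb C^\times$, the formula
$$\partial\Big(\sum_\la p_\la(n)\la^n\Big)=\sum_\la\log|\la|\,p_\la(n)\la^n$$
defines a derivation of the ring of exponential polynomials. Write $u_j(n)=a_j(\la_j^+)^n(1-e_j(n))$, where $a_j\in\R$ and all roots of the real exponential polynomials $e_j$ have modulus less than some $\varrho<1$. For large $n$, the function $\sum_jc_j\log(1-e_j)$ is affine and tends to $0$, so it vanishes. By Taylor's formula, for every $N\ge2$,
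$$L_N:=\sum_jc_j\sum_{l=1}^{N-1}\frac{e_j^l}{l}=O(\varrho^{Nn})\quad\text{as }n\to+\infty.$$
By \eqref{eq.roots}, the roots of $L_N$ have modulus at most $\varrho^N$. The same is then true of $\partial L_N$, so $\partial L_N=O(\varrho^{(N-1)n})$. Therefore
$$Y:=\sum_jc_j\frac{\partial e_j}{1-e_j}=\partial L_N+\sum_jc_j\frac{e_j^{N-1}\,\partial e_j}{1-e_j}=O(\varrho^{(N-1)n}).$$
This holds for every $N$. So the exponential polynomial $Y\prod_j(1-e_j)$ has no roots, and $Y=0$ on all of $\Z$. As $\partial u_j/u_j=\log|\la_j^+|-\partial e_j/(1-e_j)$, we obtain
$$\sum_jc_j\frac{\partial u_j(n)}{u_j(n)}=\sum_jc_j\log|\la_j^+|\qquad\text{for all }n\in\Z.$$
As $n\to-\infty$, the left-hand side tends to $\sum_jc_j\log|\la_j^-|$.
\end{proof}

\subsection*{Non-arithmeticity of cross-ratios}
For $\xi,\xi',\eta,\eta'\in\La$ such that $\{\xi,\xi'\}\cap\{\eta,\eta'\}=\emptyset$, define
$$[\xi,\xi';\eta,\eta']=\sG(\xi,\eta)-\sG(\xi',\eta)+\sG(\xi',\eta')-\sG(\xi,\eta').$$

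\begin{proposition}\label{prop.dense}
For each $\xi\in\La$, the numbers $[\xi,\xi';\eta,\eta']$ generate a dense subgroup of $\R$.
\end{proposition}

\begin{proof}
Choose a loxodromic $g\in\Ga$ whose attracting and repelling fixed points $g^+,g^-$ differ from $\xi$. As $\La$ is uncountable, there is $\eta\in\La$ different from $g^\pm$ and from all $g^n\xi$. Put
$$u_\alpha(n)=v_\alpha^*(\eta)\big(\rho_\alpha(g)^nv_\alpha(\xi)\big),\qquad w(n)=\sum_{\alpha\in\theta}c_\alpha\log|u_\alpha(n)|.$$

Each $u_\alpha$ is a nowhere vanishing exponential polynomial, and we claim that it is dominated. By \eqref{eq.rankone}, normalized powers of $\rho_\alpha(g)$ accumulate on $\pm v_\alpha(g^+)\otimes v_\alpha^*(g^-)$, which has rank one and non-zero trace. Hence $\rho_\alpha(g)$ has a single eigenvalue of largest modulus, this eigenvalue is simple, and its spectral projection is a multiple of $v_\alpha(g^+)\otimes v_\alpha^*(g^-)$. Its coefficient in $u_\alpha$ is a non-zero constant because $\xi\ne g^-$ and $\eta\ne g^+$. The same reasoning for $g^{-1}$ proves the claim.

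By \eqref{eq.linear} and Lemma \ref{lem.conv},
\begin{equation}\label{eq.w}
w(n)=\sigma(g^n,\xi)-\sG(g^n\xi,\eta)=|g^n|+O(1)\to+\infty\quad\text{as }n\to\pm\infty.
\end{equation}
On the other hand, \eqref{eq.GPS} gives
$$[\xi,g^n\xi;\eta,g^-]=\sG(\xi,\eta)+n\,\sigma_\ii(g,g^-)+w(n).$$
The left-hand side converges to $[\xi,g^+;\eta,g^-]$ as $n\to+\infty$. If the subgroup in question is not dense, then it is discrete, and this sequence is eventually constant. Then $w$ is affine for large $n$. By \eqref{eq.w} its slope is positive, whereas $\lim_{n\to-\infty}w(n)/n\le0$. This contradicts Lemma \ref{lem.exppoly}.
\end{proof}

\subsection*{Proof of Theorem \ref{thm.mixing}}
Let $U_tf=f\circ\phi_t$ on $L^2(m_\psi)$. Let $T$ be a limit, in the weak operator topology, of a sequence $U_{t_n}$ with $t_n\to+\infty$. Then $U_{-t_n}\to T^*$. By weak compactness, it suffices to show that every such $T$ vanishes on functions of mean zero.

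We first show that for every $f\in L^2(m_\psi)$, the lift of $Tf$ is a.e.\ a function of $(\xi,s)$ alone. Let $Y$ be a compact set of quadruples $(\xi,\eta,\eta',s)$ with $\xi\notin\{\eta,\eta'\}$, equipped with the measure $d\nu\,d\nu_\ii\,d\nu_\ii\,ds$. The formula
$$(\Delta f)(\xi,\eta,\eta',s)=\tilde f(\xi,\eta,s)-\tilde f(\xi,\eta',s)$$
defines a bounded operator $\Delta:L^2(m_\psi)\to L^2(Y)$. Indeed, on compact sets $\sG$ is bounded and $\pi$ has bounded multiplicity. For $f\in C_c(\Om)$, Corollary \ref{cor.stable} and bounded convergence give $\Delta U_{t_n}f\to0$. Hence $\Delta Tf=0$, and by density $\Delta T=0$, as required. By the symmetry \eqref{eq.flip}, the lift of $T^*f$ is a.e.\ a function of $(\eta,s-\sG(\xi,\eta))$ alone.

Now let $f$ have mean zero. Since $T$ commutes with every $U_t$, it commutes with $T^*$. So the function $F=T^*Tf=TT^*f$ has both properties:
$$\tilde F(\xi,\eta,s)=F_1(\xi,s)=F_2(\eta,s-\sG(\xi,\eta))\quad\text{a.e.}$$
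By Fubini's theorem, for a.e.\ $(\xi,\xi',\eta,\eta')$ in the domain of the cross-ratio and a.e.\ $s$,
$$F_1(\xi,s+\sG(\xi,\eta)-\sG(\xi',\eta))=F_1(\xi',s)=F_1(\xi,s+\sG(\xi,\eta')-\sG(\xi',\eta')).$$
Thus $[\xi,\xi';\eta,\eta']$ is a period of $F_1(\xi,\cdot)$. The periods of a measurable function on $\R$, taken modulo null sets, form a closed subgroup. Since the cross-ratio is continuous and $\nu,\nu_\ii$ have full support, for a.e.\ $\xi$ this subgroup contains all the numbers $[\xi,\xi';\eta,\eta']$. By Proposition \ref{prop.dense} it is $\R$. So $F_1$ does not depend on $s$, and the last display shows that it does not depend on $\xi$ either. Hence $F$ is constant. It has mean zero, so $F=0$ and $\|Tf\|^2=\langle F,f\rangle=0$. \qed

\section{Finiteness for relatively Anosov groups}\label{sec.finite}

In this section $\Ga$ is relatively $\theta$-Anosov and $\psi$ is tangent to the growth indicator. Together with Theorem \ref{thm.mixing}, the following proves Theorem \ref{thm.A}.

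\begin{theorem}\label{thm.finite}
The measure $m_\psi$ is finite.
\end{theorem}

The action of $\Ga$ on $\La$ is geometrically finite. This means that every $\xi\in\La$ is of one of the following two types.
\begin{itemize}
\item \emph{Conical}: there are distinct elements $\ga_n\in\Ga$ and points $b'\ne b$ such that $\ga_n^{-1}\xi\to b'$ and $\ga_n^{-1}\zeta\to b$ for all $\zeta\ne\xi$.
\item \emph{Bounded parabolic}: the stabilizer $P$ of $\xi$ is infinite, contains no loxodromic element, and acts cocompactly on $\La-\{\xi\}$.
\end{itemize}
In the second case $\xi$ is not conical, and it is both the attracting and the repelling point of every sequence in $P$ as in Lemma \ref{lem.conv} \cite{Tu94,Tu98}. Moreover, a geometrically finite convergence group acts cocompactly on $\La^{(2)}$ (\cite[Theorem 1C]{Tu98}; see \cite[Proposition 2.5]{BCZZ2}). We may therefore fix a relatively compact open set $O\subset\La^{(2)}$ with
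$$\Ga O=\La^{(2)},$$
and we denote its closure by $D$. We also use the following result.

\begin{theorem}[{\cite[Theorems 1.1 and 1.4, Corollary 7.2]{CZZ}}]\label{thm.CZZ}
The measures $\nu$ and $\nu_\ii$ exist and are unique, and $\nu$-almost every point is conical. If $P$ is the stabilizer of a bounded parabolic point, then $\sum_{g\in P}e^{-\delta|g|}<\infty$ for some $\delta<1$.
\end{theorem}

\subsection*{A summable set of returns}

\begin{proposition}\label{prop.cover}
There are $S\subset\Ga$ and $0<\delta<1$ such that $\sum_{\ga\in S}e^{-\delta|\ga|}<\infty$ and the following holds. For every $(\xi,\eta)\in D$ with $\xi$ conical, some $\ga\in S$ satisfies
\begin{equation}\label{eq.next}
\ga^{-1}(\xi,\eta)\in O\quad\text{and}\quad\sigma(\ga,\ga^{-1}\xi)>1.
\end{equation}
\end{proposition}

\begin{proof}
Since $D$ is compact, it suffices to find $S$ and $\delta$ that work in a neighborhood of a given point $(\xi,\eta)\in D$.

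Suppose first that $\xi$ is conical, with $\ga_n,b',b$ as above. After multiplying $\ga_n$ on the right by a fixed element, we may assume that $(b',b)\in O$. Then $\ga_n^{-1}(\xi,\eta)\in O$ for large $n$. Along a subsequence, $b$ is the repelling point of $\ga_n$, so $\sigma(\ga_n,\ga_n^{-1}\xi)=|\ga_n|+O(1)\to\infty$ by Lemma \ref{lem.conv}. Thus \eqref{eq.next} holds for some $\ga=\ga_n$. It is an open condition, so we can take $S=\{\ga\}$.

Now suppose that $\xi$ is bounded parabolic, with stabilizer $P$. Choose a compact set $L\subset\La-\{\xi\}$ with $PL=\La-\{\xi\}$, and a finite set $F\subset\Ga$ with $L\times\{\xi\}\subset FO$. We claim that $S=PF$ works. By \eqref{eq.linear}, $|gf|-|g|$ is bounded for $g\in P$ and $f\in F$, so summability follows from Theorem \ref{thm.CZZ}.

Let $(\xi_n,\eta_n)\to(\xi,\eta)$ with $\xi_n$ conical. It is enough to show that, for all large $n$, some element of $PF$ satisfies \eqref{eq.next} at $(\xi_n,\eta_n)$. Write $\xi_n=g_n\zeta_n$ with $g_n\in P$ and $\zeta_n\in L$. Since $\xi_n\to\xi$, we have $g_n\to\infty$ in $P$. Lemma \ref{lem.conv}, with $a=b=\xi$, gives
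$$g_n^{-1}\eta_n\to\xi\quad\text{and}\quad\sigma(g_n,\zeta_n)\to\infty.$$
So for large $n$ there is $f_n\in F$ with $g_n^{-1}(\xi_n,\eta_n)\in f_nO$. The element $\ga_n=g_nf_n$ satisfies $\ga_n^{-1}(\xi_n,\eta_n)\in O$ and
$$\sigma(\ga_n,\ga_n^{-1}\xi_n)=\sigma(g_n,\zeta_n)+\sigma(f_n,f_n^{-1}\zeta_n)\to\infty.\qedhere$$
\end{proof}

\subsection*{Proof of Theorem \ref{thm.finite}}
For $\ga\in S$, let
$$W_\ga=\{(\xi,\eta,s):(\xi,\eta)\in D\cap\ga D,\ 0\le s\le\sigma(\ga,\ga^{-1}\xi)\}.$$
This is a union of orbit segments which start in $Q=D\times\{0\}$ and end in $\ga Q$. By Lemma \ref{lem.return}(1), the length $\sigma(\ga,\ga^{-1}\xi)$ of each segment is within $C$ of $|\ga|$. Let $A_\ga\subset\La$ be the compact set of points $\ga^{-1}\xi$ that occur. Recall that $\sG$ is bounded on $D$, and note that $te^{-t}=O(e^{-\delta t})$ for $t\ge0$. By \eqref{eq.PS},
$$\tilde m_\psi(W_\ga)\le C_1\int_{A_\ga}\sigma(\ga,\zeta)e^{-\sigma(\ga,\zeta)}\,d\nu(\zeta)\le C_2\,e^{-\delta|\ga|},$$
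where $C_1$ and $C_2$ do not depend on $\ga$.

Let $(\xi,\eta)\in D$ with $\xi$ conical. By Proposition \ref{prop.cover}, the forward orbit of $(\xi,\eta,0)$ begins with a segment of length greater than $1$ in some $W_\ga$, $\ga\in S$. This segment ends at $\ga(\ga^{-1}\xi,\ga^{-1}\eta,0)\in\ga Q$, and $\ga^{-1}\xi$ is again conical. By induction, the whole forward orbit projects into $\bigcup_{\ga\in S}\pi W_\ga$. As $\nu$-almost every point is conical, the set $\Omega^+=\pi(D\times[0,\infty))$ satisfies
$$m_\psi(\Omega^+)\le C_2\sum_{\ga\in S}e^{-\delta|\ga|}<\infty.$$
Finally, the sets $\phi_{-n}\Omega^+$ all have the same measure, and they increase to $\Om$ because $\Ga D=\La^{(2)}$. Hence $|m_\psi|=m_\psi(\Omega^+)<\infty$. \qed

\section{Uniqueness of the measure of maximal entropy}\label{sec.mme}

We return to an arbitrary non-elementary $\theta$-transverse group, and let $m_\psi$ be the BMS measure of a pair $(\nu,\nu_\ii)$ as in \eqref{eq.PS}. In view of Theorem \ref{thm.finite}, the next statement contains Theorem \ref{thm.B}.

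\begin{theorem}\label{thm.mme}
Suppose that $|m_\psi|<\infty$. Then every $\{\phi_t\}$-invariant probability measure $m$ on $\Om$ satisfies $h_m(\{\phi_t\})\le1$, with equality if and only if $m=m_\psi/|m_\psi|$.
\end{theorem}

Here $h_m(\{\phi_t\})=h_m(\phi_1)$. We use the following classical facts about standard probability spaces; see \cite{Dow} for background.
\begin{enumerate}
\item[(E1)] The entropy of a flow is the integral of the entropies of its ergodic components, and $h_m(\phi_\tau)=\tau h_m(\phi_1)$ for $\tau>0$.
\item[(E2)] If a flow is ergodic, then $\phi_\tau$ is ergodic for all but countably many $\tau$ \cite{PuS}.
\item[(E3)] Let $\phi$ be an ergodic automorphism and let $m(B)>0$. The first return map $R$ to $B$ preserves $m_B=m|_B/m(B)$. The return time has $m_B$-mean $1/m(B)$ (Kac), and $h_{m_B}(R)=h_m(\phi)/m(B)$ \cite{Abr}.
\item[(E4)] The entropy of an automorphism $R$ is the sum of its entropy on an invariant $\sigma$-algebra $\cB$ and its entropy relative to $\cB$ \cite{AR}. The latter is
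$$\sup_\cI\lim_{n\to\infty}\frac1nH\Big(\bigvee_{j=0}^{n-1}R^{-j}\cI\,\Big|\,\cB\Big),$$
where $\cI$ runs over any increasing sequence of finite partitions which, together with $\cB$, generates the full $\sigma$-algebra.
\end{enumerate}

\subsection*{Counting returns}
For $Q\subset\tOm$, put $Q^\pm=\{x^\pm:x\in Q\}$. We call a non-empty compact set $Q$ \emph{small} if $Q^+\cap Q^-=\emptyset$. Every point has a small neighborhood. For a small set $Q$, define
$$\Ga_t(Q)=\{\ga\in\Ga:\phi_tQ\cap\ga Q\ne\emptyset\},\qquad\kappa(\tau)=\sup_{t\ge\tau}e^{-t}\,\#\Ga_t(Q).$$
Let $\e=d(Q^+,Q^-)/3$, and let $V^\pm$ be the closed $\e$-neighborhood of $Q^\pm$ in $\La$. Take $C$ and $\omega$ from Lemma \ref{lem.return}. By part (2) of that lemma and \eqref{eq.PS}, for all $t\ge0$ and $\ga\in\Ga_t(Q)$,
\begin{equation}\label{eq.shadow}
e^{-C}\nu(V^+)\,e^{-t}\le\nu(\ga V^+)\le e^Ce^{-t}.
\end{equation}
Note that $\nu(V^+)>0$.

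\begin{proposition}\label{prop.count}
The non-increasing function $\kappa(\tau)$ is finite for large $\tau$. If $\nu(Q^+)=0$, then $\kappa(\tau)\to0$ as $\tau\to\infty$.
\end{proposition}

\begin{proof}
Take $t$ so large that $\omega(t)\le\e$, and fix $\eta_0\in Q^-$. The set $Q'=V^+\times V^-\times[-C,C]$ is compact in $\tOm$, so
$$N=\#\{\ga\in\Ga:\ga Q'\cap Q'\ne\emptyset\}<\infty.$$
Suppose that $\ga\in\Ga_t(Q)$ and $\xi\in\ga V^+$. By Lemma \ref{lem.return}(2) and (3),
$$\ga^{-1}(\xi,\eta_0,t)=\big(\ga^{-1}\xi,\ \ga^{-1}\eta_0,\ t-\sigma(\ga,\ga^{-1}\xi)\big)\in Q'.$$
Hence each $\xi$ lies in $\ga V^+$ for at most $N$ elements $\ga\in\Ga_t(Q)$. By Lemma \ref{lem.return}(2), all these sets $\ga V^+$ lie within distance $\omega(t)$ of $Q^+$. Summing \eqref{eq.shadow} over $\ga$ gives
$$e^{-t}\,\#\Ga_t(Q)\le\frac{Ne^C}{\nu(V^+)}\,\nu\{\xi\in\La:d(\xi,Q^+)\le\omega(t)\}.$$
The last factor is at most $1$, and it tends to $\nu(Q^+)$ because $Q^+$ is compact.
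\end{proof}

\subsection*{Coding the first return map}
Let $m$ be an ergodic $\{\phi_t\}$-invariant probability measure. Let $Q$ be a small set such that $B=\pi Q$ has positive $m$-measure, and fix a Borel section $x\mapsto\tilde x$ of $\pi:Q\to B$. Let $\tau>0$ be such that $\phi_\tau$ is ergodic and $\kappa(\tau)<\infty$. By (E2), there are arbitrarily large such $\tau$.

Let $r$ be the first return time of $\phi_\tau$ to $B$, and let $Rx=\phi_{\tau r(x)}x$. By (E1) and (E3),
\begin{equation}\label{eq.kac}
\int r\,dm_B=\frac1{m(B)},\qquad h_{m_B}(R)=\frac{\tau\,h_m(\{\phi_t\})}{m(B)}.
\end{equation}
For a.e.\ $x\in B$, let $g(x)$ be the first element, in a fixed enumeration of $\Ga$, such that $\phi_{\tau r(x)}\tilde x=g(x)\widetilde{Rx}$. Put $r_n(x)=\sum_{j=0}^{n-1}r(R^jx)$ and $g_n(x)=g(x)g(Rx)\cdots g(R^{n-1}x)$. Then
\begin{equation}\label{eq.code}
\phi_{\tau r_n(x)}\tilde x=g_n(x)\widetilde{R^nx},\qquad\text{so that}\qquad g_n(x)\in\Ga_{\tau r_n(x)}(Q).
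\end{equation}
Let $\cZ$ be the countable partition of $B$ by the values of $(r,g)$.

\begin{lemma}\label{lem.upper}
We have $h_{m_B}(R)=h_{m_B}(R,\cZ)$, and
\begin{equation}\label{eq.main}
h_m(\{\phi_t\})\le1+\frac{\log2+m(B)\log\kappa(\tau)}{\tau}.
\end{equation}
\end{lemma}

\begin{proof}
Give the pair $(k,\ga)$, where $k\ge1$ and $\ga\in\Ga_{\tau k}(Q)$, the weight $q(k,\ga)=2^{-k}e^{-\tau k}\kappa(\tau)^{-1}$. These weights have sum at most $1$. By Jensen's inequality and \eqref{eq.kac},
\begin{equation}\label{eq.gibbs}
H_{m_B}(\cZ)\le\int-\log q(r,g)\,dm_B=\frac{\tau+\log2}{m(B)}+\log\kappa(\tau)<\infty.
\end{equation}

Let $\cB$ be the $\sigma$-algebra generated by the partitions $R^{-n}\cZ$, $n\in\Z$. The entropy of $R$ on $\cB$ is $h_{m_B}(R,\cZ)$. Fix $\zeta^\pm\in Q^\pm$. Applying Lemma \ref{lem.return}(2) and (3) to \eqref{eq.code}, at $x$ and at $R^{-n}x$ respectively, we find
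$$\tilde x^+=\lim_{n\to\infty}g_n(x)\zeta^+,\qquad\tilde x^-=\lim_{n\to\infty}g_n(R^{-n}x)^{-1}\zeta^-.$$
So $\tilde x^\pm$ are $\cB$-measurable. Hence $\cB$ and the third coordinate $s(x)$ of $\tilde x$ together generate the Borel $\sigma$-algebra of $B$, modulo null sets. By \eqref{eq.code}, the difference
$$s(R^jx)-s(x)=\tau r_j(x)-\sigma\big(g_j(x),g_j(x)^{-1}\tilde x^+\big)$$
is $\cB$-measurable as well.

Let $\cI$ be the partition of $B$ obtained by dividing the range of $s$ into $k$ intervals. Once these differences are known, the partitions $R^{-j}\cI$, $0\le j<n$, cut the range of $s$ at no more than $(k-1)n$ points. Therefore
$$H_{m_B}\Big(\bigvee_{j=0}^{n-1}R^{-j}\cI\,\Big|\,\cB\Big)\le\log(kn).$$
Taking finer and finer intervals, we see that the entropy of $R$ relative to $\cB$ is zero. By (E4), $h_{m_B}(R)=h_{m_B}(R,\cZ)\le H_{m_B}(\cZ)$. Now \eqref{eq.main} follows from \eqref{eq.kac} and \eqref{eq.gibbs}.
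\end{proof}

\subsection*{Proof of Theorem \ref{thm.mme}}
Put $m_0=m_\psi/|m_\psi|$, which is ergodic by Theorem \ref{thm.mixing}. By (E1), it suffices to prove that $m_0$ has entropy $1$ and that every other ergodic measure has entropy less than $1$.

\medskip\noindent{\bf The measure $m_0$.}
Apply the construction above to $m=m_0$ and any small $Q$ with $m(\pi Q)>0$. Letting $\tau\to\infty$ in \eqref{eq.main} gives $h_m(\{\phi_t\})\le1$.

For the reverse inequality, fix $\tau$ and let $A$ be an atom of $\bigvee_{j=0}^{n-1}R^{-j}\cZ$. The functions $r_n$ and $g_n$ are constant on $A$. By \eqref{eq.code}, $A$ is contained in the projection of $\{y\in Q:y^+\in g_nV^+\}$. Since $\sG$ and $s$ are bounded on $Q$, the upper bound in \eqref{eq.shadow} gives $m_B(A)\le C'e^{-\tau r_n}$, with $C'$ independent of $A$ and $n$. Hence
$$H_{m_B}\Big(\bigvee_{j=0}^{n-1}R^{-j}\cZ\Big)\ge\tau\int r_n\,dm_B-\log C'=\frac{n\tau}{m(B)}-\log C'.$$
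Dividing by $n$ and using \eqref{eq.kac}, we obtain $h_m(\{\phi_t\})\ge1$.

\medskip\noindent{\bf An ergodic measure $m\ne m_0$.}
Choose $f\in C_c(\Om)$ with $\int f\,dm\ne\int f\,dm_0$. By Corollary \ref{cor.stable}, the condition
$$\lim_{T\to\infty}\frac1T\int_0^T\tilde f(\phi_t(\xi,\eta,s))\,dt=\int f\,dm_0$$
depends only on $\xi$, so it defines a Borel set $E\subset\La$. The Birkhoff ergodic theorem for $m_0$ shows that $\nu(E)=1$. The same theorem for $m$ shows that $x^+\notin E$ for $\tilde m$-a.e.\ $x\in\tOm$. By inner regularity, there is a small set $Q$ with $\tilde m(Q)>0$ and $Q^+\cap E=\emptyset$. Thus
$$m(\pi Q)>0\quad\text{and}\quad\nu(Q^+)=0.$$
By Proposition \ref{prop.count}, $\kappa(\tau)\to0$. The set $B=\pi Q$ does not depend on $\tau$, so by (E2) we can choose $\tau$ such that $\phi_\tau$ is ergodic and $m(B)\log\kappa(\tau)<-\log2$. Then \eqref{eq.main} gives $h_m(\{\phi_t\})<1$. \qed

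\end{document}
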